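\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\EQ}{\mathcal{E}^{\mathrm{Q}}}
\newcommand{\EH}{\mathcal{E}^{\mathrm{H}}}
\newcommand{\ENLS}{\mathcal{E}^{\mathrm{NLS}}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for 1D Bose gases with three-body attraction]{Sharp scaling thresholds for one-dimensional Bose gases\\ with (critical) attractive three-body interactions}
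\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ trapped bosons on the line, with a two-body interaction of strength $a$ and range $N^{-\alpha}$ and a three-body attraction of strength $b$ and range $R=N^{-\beta}$, and we determine when the cubic-quintic NLS functional describes the ground state. Below the critical strength $\bb=3\pi^2/2$ it does so for all $\alpha,\beta>0$. For arbitrary ranges, it does so if and only if $\log(1/R)=o(N^2)$. At $b=\bb$ and $a>0$, for a two-body potential that is positive at the origin, we prove convergence of the energy and complete condensation for $\beta<1+\min\{\alpha,1\}/2$. The energy per particle diverges above this threshold, and on the threshold the outcome depends on the size of $a$. We also find the optimal speed in the collapse regimes and prove that the NLS ground state is unique. The main tool is a comparison of any nonnegative bosonic wave function with a random Hartree state, with an error of optimal order $1/N$.
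\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An attractive Bose gas can lower its energy by shrinking. On the line, a three-body attraction scales like the kinetic energy, so mean-field theory predicts collapse above a critical coupling. Nguyen and Ricaud \cite{NR} derived this picture from the many-body Hamiltonian, for restricted ranges of the scaling parameters. They left three questions open: the dilute regime, the convergence of ground states at the critical coupling, and the uniqueness of the limiting profile. We answer these questions and find the thresholds beyond which the mean-field description is false.

The analogous problem for a pair attraction in the plane was treated by Lewin, Nam and Rougerie \cite{LNR17,LNR18} and by Nam and Rougerie \cite{NamRou}. Junge and Visconti \cite{JV} reached all power-law scalings for subcritical couplings, and Frank and Seiringer \cite{FS} used their result to study point interactions. The one-dimensional model with the opposite signs of the interactions is considered in \cite{Ng}. For the present model we know of no published improvement on \cite{NR}.

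\medskip
\textbf{Notation.} We write $\norm{\cdot}_p$ for $L^p$ norms. The positive constants $c,C$ may change from line to line and never depend on $N$. The relation $A\asymp B$ means $cB\le A\le CB$, and $A\ll B$ means $A=o(B)$.

\subsection{Model}
Fix $s>0$. For $a\in\R$ and $b>0$, consider on $L^2_{\rm sym}(\R^N)$ the Hamiltonian
\begin{multline*}
H^N_{a,b}=\sum_{i}\big(-\partial_i^2+|x_i|^s\big)+\frac{a}{N-1}\sum_{i<j}U_N(x_i-x_j)\\
-\frac{b}{(N-1)(N-2)}\sum_{i<j<k}W_N(x_i-x_j,x_i-x_k),
\end{multline*}
where $U_N=r^{-1}U(\cdot/r)$ and $W_N=R^{-2}W(\cdot/R)$. Unless stated otherwise,
\[
r=N^{-\alpha},\qquad R=N^{-\beta},\qquad \alpha,\beta>0 .
\]
Our standing assumptions are those of \cite{NR}. The function $0\le U\in L^1\cap L^2(\R)$ is even, $0\le W\in L^1\cap L^\infty(\R^2)$, both have integral one, and $W(x-y,x-z)$ is symmetric in $x,y,z$. We put
\[
\EQ(\Psi)=N^{-1}\langle\Psi,H^N_{a,b}\Psi\rangle,\qquad E^{\mathrm Q,N}_{a,b}=\inf_{\norm\Psi_2=1}\EQ(\Psi).
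\]
By compactness and the Perron--Frobenius theorem, the infimum is attained at a positive function $\Psi_N$, which is unique up to a phase. The $k$-particle density matrix of a state $\Psi$, normalized to have trace one, is $\gamma^{(k)}_\Psi$.

Let $\cP=\{0\le u\in H^1(\R):\norm u_2=1\}$. For $u\in\cP$, $f\in L^1(\R)$ and $w\in L^1(\R^2)$, set
\begin{gather*}
t(u)=\norm{u'}_2^2,\qquad V[u]=\int|x|^su^2,\qquad f[u]=\iint f(x-y)u(x)^2u(y)^2,\\
w[u]=\iiint w(x-y,x-z)u(x)^2u(y)^2u(z)^2 .
\end{gather*}
The Hartree and NLS functionals are
\[
\EH(u)=t(u)+V[u]+\frac a2U_N[u]-\frac b6W_N[u],\qquad
\ENLS(u)=t(u)+V[u]+\frac a2\norm u_4^4-\frac b6\norm u_6^6 ,
\]
and $\EQ(u^{\otimes N})=\EH(u)$. The sharp Gagliardo--Nirenberg--Sobolev inequality states that
\[
\cF(u):=t(u)-\frac{\bb}{6}\norm u_6^6\ge0\quad\text{on }\cP,\qquad \bb=\frac{3\pi^2}{2}.
\]
Equality holds exactly for the translates of $Q_\lambda=\lambda^{1/2}Q_0(\lambda\,\cdot)$, $\lambda>0$, where $Q_0(x)=(\cosh\pi x)^{-1/2}$. One has $t(Q_0)=\pi^2/8$ and $\norm{Q_0}_4^4=2/\pi$. We write $\mathcal Q_s=sV[Q_0]$.

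\subsection{NLS theory}
By \cite[Theorem 1.1]{NR}, the functional $\ENLS$ has a minimizer in $\cP$ if
\begin{equation}\label{eq:admissible}
0<b<\bb\ \text{ and }\ a\in\R,\qquad\text{or}\qquad b=\bb\ \text{ and }\ a>0 .
\end{equation}

\begin{theorem}[\textbf{Uniqueness of the NLS ground state}]\label{thm:unique}
Under \eqref{eq:admissible}, for every $s>0$, the functional $\ENLS$ has exactly one minimizer $u_{a,b}$ in $\cP$. It is even and positive.
\end{theorem}

We consider the two limits studied in \cite{NR}. Each comes with a length $\ell=\ell_N$, an energy $e_*$ and a profile $v_*$.
\begin{itemize}[leftmargin=1.5em]
\item In the \emph{fixed regime}, $(a,b)$ is fixed and satisfies \eqref{eq:admissible}. We set $\ell=1$, $\eta=0$, $v_*=u_{a,b}$ and $e_*=\ENLS(u_{a,b})$.
\item In the \emph{collapse regime}, $\ell\asymp N^{-\eta}$ with $\eta>0$. The couplings $a=a_N$ and $b=b_N\le\bb$ satisfy, for some $\zeta\ge0$,
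\[
\frac{\bb-b_N}{\ell^{s+2}}\to\zeta\mathcal Q_s,\qquad \frac{a_N}{\ell^{s+1}}\to\pi\Big(1-\frac\zeta6\Big)\mathcal Q_s .
\]
We set $v_*=Q_0$ and $e_*=(1+1/s-\zeta/12)\mathcal Q_s$, as in \cite[Theorem 1.2]{NR}.
\end{itemize}

\subsection{Hartree theory}
The link between the many-body and Hartree theories is the following estimate, which does not involve the Hamiltonian. For a normalized $\Psi$ we write $\langle f\rangle=\int f(x_1-x_2)|\Psi|^2$ and $\langle w\rangle=\int w(x_1-x_2,x_1-x_3)|\Psi|^2$.

\begin{theorem}[\textbf{Comparison with a random Hartree state}]\label{thm:compare}
Let $N\ge16$, let $0\le\Psi\in H^1(\R^N)$ be symmetric and normalized, and let $T=\norm{\partial_1\Psi}_2^2$. There are random elements $u,\tilde u$ of $\cP$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item We have $\gamma^{(1)}_\Psi=\E|\tilde u\rangle\langle\tilde u|$, $\ \E\,t(\tilde u)=T$, $\ \E[\tilde u^2\,|\,u]=u^2$ and $\E[t(\tilde u)\,|\,u]\ge t(u)$.
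\item Suppose that, $\Psi^2$-almost surely, no interval of length $l$ contains more than $\kappa N$ particles. Then almost surely $\int_Iu^2\le2\kappa$ for all intervals $I$ of length $l$.
\item Put $G=T-\frac\bb6\E\norm u_6^6$. Let $0<R\le1$ satisfy $L:=1+\log(1/R)\le N^2$, and put $\eps=N^{-1}+LN^{-2}$. If $0\le w\le R^{-2}$, $\norm w_1\le1$ and $f\in L^1(\R)$, then
\begin{align}
\big|\langle w\rangle-\E\,w[u]\big|&\le C\sqrt{\eps(T+1)G},\label{eq:three}\\
\big|\langle f\rangle-\E\,f[u]\big|&\le C\norm f_1(TG/N)^{1/4},\label{eq:two}
\end{align}
with a universal constant $C$.
\end{enumerate}
\end{theorem}

Note that
\begin{equation}\label{eq:G}
G=T_{\rm c}+\E\,\cF(u),\qquad\text{where}\quad T_{\rm c}:=T-\E\,t(u)\ge0 .
\end{equation}
The errors are thus measured by the energy that is left over at the critical coupling. In particular, \eqref{eq:three} gives the many-body Gagliardo--Nirenberg--Sobolev inequality $\frac\bb6\langle w\rangle\le T+C\eps(T+1)$. The trial state in Lemma \ref{lem:com} shows that the term $1/N$ in $\eps$ cannot be improved.

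The function $u^2$ is the law of one particle conditioned on the positions of a random number of the others. Conditioning combined with a telescoping sum is the idea behind correlation rounding \cite{RT} and the information-theoretic de Finetti theorems \cite{BH,LS} used in \cite{NR}. The treatment of the kinetic energy as a Fisher information goes back to \cite{Ki}; see also \cite{Ro}. Here the telescoping quantity is a Sobolev norm with the scaling of the kinetic energy, so no momentum cut-off is needed.

\subsection{Many-body theory}
Let $\Phi_N=\ell^{N/2}\Psi_N(\ell\,\cdot)$. We say that \emph{the NLS limit holds} if, along the whole sequence,
\begin{equation}\label{eq:limit}
\ell^{-s}E^{\mathrm Q,N}_{a,b}\to e_*\qquad\text{and}\qquad
\tr\Big|\gamma^{(k)}_{\Phi_N}-|v_*^{\otimes k}\rangle\langle v_*^{\otimes k}|\Big|\to0\quad\text{for all }k\ge1 .
\end{equation}
In the collapse regime we use the following condition: for some $q\in(0,2]$,
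\begin{equation}\label{eq:speed}
\int_{\R^2}|\xi|^qW(\xi)\di\xi<\infty\qquad\text{and}\qquad
\eta<\min\Big\{\frac1{s+2},\ \frac{q\beta}{s+2+q},\ \alpha\Big\}.
\end{equation}

\subsubsection{Critical three-body interactions}
At the critical coupling, stability comes from the two-body repulsion, and so the behavior of $U$ near the origin matters. We call $U$ \emph{positive at the origin} if $U\ge c>0$ in a neighborhood of $0$. Define
\begin{align*}
\beta_{\rm c}&=\min\Big\{\frac32-(s+1)\eta,\ \ 1+\frac{\alpha-(s+1)\eta}2\Big\},\\
\beta_0&=\min\Big\{\frac32-(s+1)\eta,\ \ \alpha+\frac12,\ \ 2\alpha+\frac{s\eta}2\Big\}\le\beta_{\rm c}.
\end{align*}
In the fixed regime, $\beta_{\rm c}=1+\frac12\min\{\alpha,1\}$.

\begin{theorem}[\textbf{Condensation and collapse: critical regimes}]\label{thm:critical}
Consider either the fixed regime with $b=\bb$, or the collapse regime with $\zeta=0$ under \eqref{eq:speed}.
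\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item The NLS limit holds if $\beta<\beta_0$. If $U$ is positive at the origin, it holds if $\beta<\beta_{\rm c}$.
\end{enumerate}
Assume from now on that $b=\bb$ for all $N$, that $\int|\xi|^2W<\infty$, and that $U$ is bounded near $0$.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em,start=2]
\item If $\beta>\beta_{\rm c}$, then $\ell^{-s}E^{\mathrm Q,N}_{a,\bb}\to-\infty$, and in the fixed regime $-E^{\mathrm Q,N}_{a,\bb}\asymp N^{2\beta-2}$. If $U$ vanishes near $0$ and $\beta>\beta_0$, then $\limsup\ell^{-s}E^{\mathrm Q,N}_{a,\bb}\le0<e_*$.
\item In the fixed regime, let $\beta=\beta_{\rm c}$ and let $U$ be positive at the origin. There is $a_{\rm c}\in(0,\infty)$ such that the NLS limit holds for $a>a_{\rm c}$, while $\liminf E^{\mathrm Q,N}_{a,\bb}=-\infty$ for $0<a<a_{\rm c}$.
\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem 1.5]{NR} requires $\beta<\min\{\alpha,s/(9s+6)\}$, hence $\beta<1/9$, and in the fixed regime it concerns only the energy.

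The threshold can be read off from a soliton of width $1/\lambda$ at $b=\bb$. The finite range of $W$ costs $R^2\lambda^4$ per particle, and the repulsion costs $a\min\{\lambda,N^\alpha\}$. Spreading the center of mass gains $\lambda^2/N$, an effect that Hartree theory does not see. The first and last terms together can be as low as $-cN^{2\beta-2}$, at $\lambda\asymp N^{\beta-1/2}$. The exponent $\beta_{\rm c}$ is where the repulsion stops compensating for this.

\subsubsection{Non-critical three-body interactions}

\begin{theorem}[\textbf{Condensation and collapse: non-critical regimes}]\label{thm:noncritical}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item Fix $a\in\R$ and $0<b<\bb$, and let $r=r_N$ and $R=R_N$ be arbitrary positive sequences tending to zero. The NLS limit holds if and only if $\log(1/R_N)=o(N^2)$. In particular, it holds for all $\alpha,\beta>0$.
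\item In the collapse regime with $\zeta>0$, the NLS limit holds under \eqref{eq:speed}. This range is optimal in the following sense. Suppose that $\int|\xi|^2W<\infty$ and that, for $q=2$, exactly one of the three bounds on $\eta$ in \eqref{eq:speed} fails. If it is the bound $\eta<\alpha$, suppose also that $\zeta\ne6$. Then $\ell^{-s}E^{\mathrm Q,N}_{a,b}$ does not converge to $e_*$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.6]{NR} one needs $\alpha,\beta<1$ and integrability of $\nabla W$. In the collapse regime one also needs first moments of $U$ and $W$, the condition $\zeta\neq12(s+1)/s$, and, for the states, $\eta<\min\{\alpha,\beta/(s+3),1/(10(s+2))\}$. Taking $q=1$ shows that our theorems contain all the many-body statements of \cite[Theorems 1.5 and 1.6]{NR}. The scale $\log(1/R)\asymp N^2$ is the one found in the physics literature by Sekino and Nishida \cite{SN}.

Some borderline questions are not settled here. We do not compute $a_{\rm c}$ or treat $a=a_{\rm c}$. We do not treat $\beta=\beta_0$, or $\beta=\beta_{\rm c}$ in the collapse regime. For $\log(1/R)\asymp N^2$ we show that \eqref{eq:limit} fails, but we do not identify what replaces it.

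\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:NLS} proves Theorem \ref{thm:unique} and a stability estimate. Section \ref{sec:Hartree} proves Theorem \ref{thm:compare} and studies a perturbed Hartree functional. Theorems \ref{thm:critical} and \ref{thm:noncritical} are proved in Section \ref{sec:many}.

\section{Uniqueness and stability of the NLS ground states}\label{sec:NLS}

We use throughout that, for $u\in\cP$,
\begin{equation}\label{eq:basic}
\norm u_4^4\le\norm u_\infty^2\le t(u)^{1/2}.
\end{equation}

\subsection{The mass variable}
The following change of variables was used by Benguria and Loss \cite{BL}. Let $u\in\cP$, $\rho=u^2$ and $F(x)=\int_{-\infty}^x\rho$. The map $F$ sends $\rho\di x$ to the Lebesgue measure on $(0,1)$ and is injective on $\{\rho>0\}$. Hence $2u'/u\in L^2(\rho\di x)$ is a square-integrable function of $F$. Integrating it, we obtain $\varrho\in H^1_0(0,1)$ with $\rho=\varrho(F)$ and $2u'=\varrho'(F)u$. Therefore
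\begin{equation}\label{eq:mass}
t(u)=\frac14\int_0^1\varrho'^2,\qquad \norm u_6^6=\int_0^1\varrho^2,\qquad\norm u_4^4=\int_0^1\varrho .
\end{equation}
Since $\bb/6=\pi^2/4$, the inequality $\cF\ge0$ is Wirtinger's inequality for $\varrho$.

Write $\varrho(m)=\mu\sin(\pi m)+\omega(m)$, with $\omega$ orthogonal to $\sin(\pi m)$, and define
\[
\chi_u=\frac\pi2\,\mu\cos(\pi F).
\]
Then $0<\mu\le t(u)^{1/2}$ and $u'-\chi_uu=\frac12\omega'(F)u$. The second Dirichlet eigenvalue of $(0,1)$ is $4\pi^2$, so
\begin{equation}\label{eq:gap}
\frac14\norm\omega_\infty^2\le\frac14\norm{\omega'}_2^2=\norm{u'-\chi_uu}_2^2\le\frac43\cF(u).
\end{equation}

\subsection{Proof of Theorem \ref{thm:unique}}
A minimizer $u\in\cP$ is even, because symmetric decreasing rearrangement does not increase $t$, preserves $L^p$ norms, and strictly decreases $V$ unless it leaves $u$ unchanged \cite[Theorem 3.4 and Lemma 7.17]{LL}. It is positive, by uniqueness in the Cauchy problem for its Euler--Lagrange equation. Thus $\varrho>0$ on $(0,1)$, the inverse of $F$ is $X(m)=\int_{1/2}^m\varrho^{-1}$, and \eqref{eq:mass} gives
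\begin{equation}\label{eq:lagr}
\ENLS(u)=\int_0^1\Big(\frac14\varrho'^2-\frac b6\varrho^2+\frac a2\varrho\Big)+\int_0^1|X|^s .
\end{equation}
Conversely, let $\varrho\in H^1_0(0,1)$ be positive on $(0,1)$. Setting $u(X(m))^2=\varrho(m)$, and $u=0$ outside the range of $X$, defines $u\in\cP$ for which \eqref{eq:lagr} holds.

Suppose that $\varrho_0\ne\varrho_1$ come from two minimizers, and let $\varrho=(\varrho_0+\varrho_1)/2$. The first integral in \eqref{eq:lagr} is convex, by Wirtinger's inequality and $b\le\bb$. For the second, $\varrho^{-1}\le(\varrho_0\varrho_1)^{-1/2}$ and the Cauchy--Schwarz inequality give
\[
|X|^s\le|X_0|^{s/2}|X_1|^{s/2}\le\tfrac12\big(|X_0|^s+|X_1|^s\big).
\]
The first inequality is strict on a set of positive measure. So $\varrho$ has energy below the minimum, a contradiction.\qed

\subsection{A stability estimate}

\begin{lemma}\label{lem:stab}
Let $u,\tilde u\in\cP$, and put
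\[
h=\tilde u^2-u^2,\qquad\Lambda^2=t(u)+t(\tilde u),\qquad g=\norm{u'-\chi_uu}_2^2+\norm{\tilde u'-\chi_u\tilde u}_2^2 .
\]
Then
\[
\Lambda\norm h_2^2+\Lambda^{-1}\norm{h'}_2^2\le C\Big(g+\int u^2h^2\Big).
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_u$. Since $h'-2\chi h=2\tilde u(\tilde u'-\chi\tilde u)-2u(u'-\chi u)$, the bound \eqref{eq:basic} gives
\[
\norm{h'}_2^2+4\norm{\chi h}_2^2+2\int\chi'h^2=\norm{h'-2\chi h}_2^2\le8\Lambda g .
\]
As $|\chi'|\le C\Lambda u^2$, it follows that
\[
\norm{h'}_2^2+\mu^2\int\cos^2(\pi F)\,h^2\le C\Lambda\Big(g+\int u^2h^2\Big).
\]
By \eqref{eq:basic} and \eqref{eq:gap}, $\mu^2\sin^2(\pi F)\le2u^4+2\norm\omega_\infty^2\le2\Lambda u^2+8g$. Moreover $\norm h_2^2\le2\Lambda$. Hence $\mu^2\norm h_2^2\le C\Lambda(g+\int u^2h^2)$. Finally, the definition of $g$ gives $\Lambda^2\le C(\mu^2+g)$, so that $\Lambda^2\norm h_2^2\le C\mu^2\norm h_2^2+C\Lambda g$.
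\end{proof}

\section{Condensation and collapse in the Hartree theory}\label{sec:Hartree}

\subsection{Proof of Theorem \ref{thm:compare}}
Let $(X_1,\dots,X_N)$ have law $\Psi^2$, and let $\cA_k$ be the $\sigma$-algebra generated by $X_1,\dots,X_k$.

\medskip
\noindent\textbf{Step 1: Conditional wave functions.}
Let $\Psi^{(k)}\in H^1(\R^k)$ be the square root of the $k$-th marginal of $\Psi^2$. For $0\le k\le N-1$ define
\[
u_k=\frac{\Psi^{(k+1)}(X_1,\dots,X_k,\cdot)}{\Psi^{(k)}(X_1,\dots,X_k)}\in\cP,\qquad\rho_k=u_k^2 .
\]
Then $\rho_k$ is the conditional density, given $\cA_k$, of any $X_j$ with $j>k$. In particular $(\rho_k)$ is a martingale. Put
\[
Z=X_N,\qquad S=\frac{\partial_N\Psi}{\Psi}(X_1,\dots,X_N),\qquad S_k=\frac{u_k'}{u_k}(Z).
\]
Differentiating the marginal under the integral shows that $S_k=\E[S\,|\,\cA_k,Z]$. Also $\E S^2=T$ and $\E[S_k^2\,|\,\cA_k]=t(u_k)$. Hence
\begin{equation}\label{eq:Gk}
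\E\,t(u_k)\le T,\qquad G_k:=T-\frac\bb6\,\E\norm{u_k}_6^6=\E|S-S_k|^2+\E\,\cF(u_k).
\end{equation}

Let $n=\lfloor N/4\rfloor$. Let $K$ be independent of the particles and equal to $n+j$ with probability $\pi_j=(2j-1)/n^2$, for $1\le j\le n$. We take
\[
u=u_K,\qquad\tilde u=u_{N-1},\qquad\text{so that}\qquad G=\sum_j\pi_jG_{n+j}.
\]
Property (i) follows from the above. Property (ii) follows because $\int_I\rho_k$ is the conditional expectation of the fraction of the last $N-k\ge N/2$ particles that lie in $I$.

\medskip
\noindent\textbf{Step 2: The increments of the martingale.}
Let $p=-i\partial_x$ and $\norm f_*=\norm{|p|^{1/4}f}_2$. The Sobolev and H\"older inequalities give
\begin{equation}\label{eq:star}
c\norm f_4\le\norm f_*\le\norm f_2^{3/4}\norm{f'}_2^{1/4}.
\end{equation}
By \eqref{eq:basic}, for $v\in\cP$,
\begin{equation}\label{eq:star2}
\norm{(v^2)'}_2\le2\,t(v)^{3/4},\qquad\norm{v^2}_*\le C\,t(v)^{3/8}.
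\end{equation}
Thus $y_k:=\E\norm{\rho_k}_*^{8/3}$ is finite. Taylor's formula in a real Hilbert space gives
\[
\norm{\tilde\rho}_*^{8/3}-\norm\rho_*^{8/3}-\tfrac83\norm\rho_*^{2/3}\langle\rho,\tilde\rho-\rho\rangle_*\asymp\cB(\rho,\tilde\rho):=\big(\norm\rho_*+\norm{\tilde\rho}_*\big)^{2/3}\norm{\tilde\rho-\rho}_*^2 .
\]
Along a martingale the linear term has mean zero. Therefore
\begin{equation}\label{eq:breg}
y_j-y_k\asymp\E\,\cB(\rho_k,\rho_j)\qquad\text{for }k\le j .
\end{equation}

We claim that
\begin{equation}\label{eq:closure}
y_{N-1}-y_k\le CG_k .
\end{equation}
Apply Lemma \ref{lem:stab} to the pair $u_k,u_{N-1}$. With its notation, \eqref{eq:star} and \eqref{eq:star2} give
\[
\cB(\rho_k,\rho_{N-1})\le C\big(\Lambda\norm h_2^2\big)^{3/4}\big(\Lambda^{-1}\norm{h'}_2^2\big)^{1/4}\le C\Big(g+\int\rho_kh^2\Big).
\]
The function $\chi=\chi_{u_k}$ is $\cA_k$-measurable, so
\[
\E\norm{u_{N-1}'-\chi u_{N-1}}_2^2=\E|S-\chi(Z)|^2=\E|S-S_k|^2+\E\norm{u_k'-\chi u_k}_2^2 .
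\]
By \eqref{eq:gap} and \eqref{eq:Gk}, $\E g\le CG_k$. Next, $\rho_{N-1}^3-\rho_k^3-3\rho_k^2h=(\rho_{N-1}+2\rho_k)h^2$. The martingale property and $\cF(u_{N-1})\ge0$ then yield
\[
2\,\E\int\rho_kh^2\le\E\norm{u_{N-1}}_6^6-\E\norm{u_k}_6^6\le\frac6\bb\,G_k .
\]
This proves \eqref{eq:closure}.

Put $d_k=y_{k+2}-y_k\ge0$ and $\Pi_j=\sum_{i\le j}\pi_i=j^2/n^2$. By \eqref{eq:closure},
\[
\sum_j\Pi_j\,d_{n+j}=\sum_i\pi_i\sum_{j=i}^nd_{n+j}\le2\sum_i\pi_i(y_{N-1}-y_{n+i})\le CG .
\]
Since $\sum_j\pi_j^2/\Pi_j\le4/n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:average}
\sum_j\pi_j\sqrt{d_{n+j}}\le C\sqrt{G/N}.
\end{equation}

\medskip
\noindent\textbf{Step 3: The two-body term.}
Let $n<k\le2n$ and $h=\rho_{k+1}-\rho_k$. By symmetry,
\[
\langle f\rangle-\E f[u_k]=\E\int f(X_{k+1}-y)\,h(y)\di y .
\]
We have $\norm h_\infty^3\le3\norm h_4^2\norm{h'}_2$ and $\norm h_4^{8/3}\le C\cB(\rho_k,\rho_{k+1})$. Together with \eqref{eq:star2}, this gives
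\[
\norm h_\infty\le C\,\cB(\rho_k,\rho_{k+1})^{1/4}\big(t(u_k)+t(u_{k+1})\big)^{1/4}.
\]
By \eqref{eq:breg}, $\E\norm h_\infty\le C(Td_k)^{1/4}$. Averaging over $k$, with Jensen's inequality and \eqref{eq:average}, proves \eqref{eq:two}.

\medskip
\noindent\textbf{Step 4: Splitting the three-body term.}
Let $\mathcal W$ be the set of $w$ allowed in (iii), and let $w\in\mathcal W$. We may assume that $w(\xi_1,\xi_2)=w(\xi_2,\xi_1)$, since symmetrizing changes neither $\langle w\rangle$ nor $w[u]$. The vector field
\[
A=(A_1,A_2)=\frac{\xi}{2\pi|\xi|^2}*w
\]
is bounded and has divergence $w$. Define
\[
\phi(x,y,z)=2A_2(x-y,x-z)+2A_2(y-x,y-z),
\]
which is symmetric in $x$ and $y$. Integration by parts shows that, for every symmetric $P\in W^{1,1}(\R^3)$,
\begin{equation}\label{eq:ibp}
\iiint w(x-y,x-z)\,P=\frac12\iiint\phi\;\partial_zP .
\end{equation}
Moreover, a linear change of variables in the convolution gives a measure $\nu\ge0$ on $\R^2$, of mass at most one, such that
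\begin{equation}\label{eq:kernel}
|\phi(x,y,z)|\le C\int\frac{\nu(\mathrm d\tau)}{|x-z-\tau_1|+|y-z-\tau_2|}.
\end{equation}

Write $\phi_{ij}=\phi(X_i,X_j,Z)$. Let $\phi_I$ and $\phi_J$ be the averages of $\phi_{ij}$ over the pairs $i<j$ in $I=\{1,\dots,n\}$ and in $J=\{2n+1,\dots,3n\}$. By \eqref{eq:ibp}, $\langle w\rangle=\E[\phi_JS]$. Fix $n<k\le2n$. Then $\phi_I$ is a function of $X_1,\dots,X_k$ and $Z$, so it is orthogonal to $S-S_k$. Hence
\begin{equation}\label{eq:split}
\langle w\rangle=\E\big[(\phi_J-\phi_I)(S-S_k)\big]+\E[\phi_JS_k].
\end{equation}

\medskip
\noindent\textbf{Step 5: The first term in \eqref{eq:split}.}
Let
\[
m_2=\E\,\phi_{12}^2,\qquad m_1=\E\,\phi_{12}\phi_{13},\qquad m_0=\E\,\phi_{12}\phi_{34}.
\]
We count pairs of pairs according to their overlap, as in Hoeffding's variance formula \cite{Ho}. This gives
\[
\E|\phi_J-\phi_I|^2=2\binom n2^{-1}\big[(m_2-m_0)+2(n-2)(m_1-m_0)\big].
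\]

Recall the fractional Hardy inequality: $|x-x_0|^{-\sigma}\le C_\sigma|p|^\sigma$ on $L^2(\R)$, for $0<\sigma<1$ and every $x_0$ \cite{He}. For positive numbers $\ell_1,\ell_1',\ell_2,\ell_3,\ell_4$ we have
\[
\frac1{(\ell_1+\ell_2)(\ell_3+\ell_4)}\le(\ell_1\ell_2\ell_3\ell_4)^{-1/2},\qquad
\frac1{(\ell_1+\ell_2)(\ell_1'+\ell_3)}\le\big(\ell_1^{-2/3}+\ell_1'^{\,-2/3}\big)(\ell_2\ell_3)^{-2/3}.
\]
Insert these into \eqref{eq:kernel}, fix $Z$, and apply the Hardy inequality in each of the other variables involved. By the inequality between the arithmetic and geometric means,
\[
|m_0|\le C\big\langle\Psi,|p_1p_2p_3p_4|^{1/2}\Psi\big\rangle\le CT,\qquad
|m_1|\le C\big\langle\Psi,|p_1p_2p_3|^{2/3}\Psi\big\rangle\le CT .
\]

To bound $m_2$, let $M=\sup_{w\in\mathcal W}\langle w\rangle\le R^{-2}$. We have $|A|\le A^0+1$, where $A^0=w*(|\xi|^{-1}\mathbf 1_{|\xi|\le1})$. Splitting the kernel at $|\xi|=R$ gives $\norm{A^0}_\infty\le C/R$. The inner part of $A^0$ has $L^1$ norm at most $CR$, and hence bounded $L^2$ norm. The outer part has $L^2$ norm at most $C\sqrt L$, by Young's inequality. Thus $(A^0)^2/(CL)\in\mathcal W$, and $m_2\le C(LM+1)$. With \eqref{eq:Gk} we conclude that
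\begin{equation}\label{eq:first}
\Big|\E\big[(\phi_J-\phi_I)(S-S_k)\big]\Big|\le C\sqrt{G_k}\,\Big(\frac TN+\frac{LM+1}{N^2}\Big)^{1/2}.
\end{equation}

\medskip
\noindent\textbf{Step 6: The second term in \eqref{eq:split}.}
Given $\cA_k$, the remaining particles are exchangeable. We may therefore replace $Z$ by $X_{k+1}$, and a pair from $J$ by $(X_{k+2},X_{k+3})$. Let $\rho^x_{k+2}$ denote $\rho_{k+2}$ evaluated at $X_{k+2}=x$. Applying \eqref{eq:ibp} to $P=\rho_k^{\otimes3}$, we find
\[
\E[\phi_JS_k]-\E\,w[u_k]=\E\Big[\frac{u_k'}{u_k}(X_{k+1})\,\Theta\Big],
\]
where
\[
\Theta=\iint\phi(x,y,X_{k+1})\big[\rho_{k+1}(x)\rho^x_{k+2}(y)-\rho_k(x)\rho_k(y)\big]\di x\di y .
\]

For $l>0$, a function $f\in L^4$ and a probability density $\rho$, H\"older's inequality gives
\[
\int\frac{|f(y)|\di y}{l+|y-y_0|}\le Cl^{-1/4}\norm f_4,\qquad
\int\frac{\rho(x)\di x}{|x-x_0|^{1/2}}\le C\norm\rho_4^{2/3}.
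\]
For the second bound, split the integral at $|x-x_0|=\norm\rho_4^{-4/3}$. By \eqref{eq:kernel} and the Cauchy--Schwarz inequality, every family $(f_x)$ then satisfies, uniformly in $z$,
\begin{equation}\label{eq:bilinear}
\Big|\iint\phi(x,y,z)\rho(x)f_x(y)\di x\di y\Big|^2\le C\norm\rho_4^{2/3}\int\rho(x)\norm{f_x}_4^2\di x .
\end{equation}
The bracket in $\Theta$ equals
\[
\rho_{k+1}(x)\,(\rho^x_{k+2}-\rho_{k+1})(y)+\rho_{k+1}(x)\,(\rho_{k+1}-\rho_k)(y)+(\rho_{k+1}-\rho_k)(x)\,\rho_k(y).
\]
Apply \eqref{eq:bilinear} to each term, exchanging $x$ and $y$ in the last one. By \eqref{eq:star} and \eqref{eq:breg},
\[
\E\,\Theta^2\le C\,\E\big[\cB(\rho_{k+1},\rho_{k+2})+\cB(\rho_k,\rho_{k+1})\big]\le Cd_k .
\]
Consequently,
\begin{equation}\label{eq:second}
\big|\E[\phi_JS_k]-\E\,w[u_k]\big|\le C\sqrt{Td_k}.
\end{equation}

\medskip
\noindent\textbf{Step 7: Conclusion.}
Average \eqref{eq:first} and \eqref{eq:second} over $k$ and use \eqref{eq:average}. For all $w\in\mathcal W$,
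\begin{equation}\label{eq:almost}
\big|\langle w\rangle-\E\,w[u]\big|\le C\sqrt G\,\Big(\frac TN+\frac{LM+1}{N^2}\Big)^{1/2}.
\end{equation}
By H\"older's inequality, $\E\,w[u]\le\E\norm u_6^6\le CT$. Also $G\le T$ and $L\le N^2$. Taking the supremum over $w$ gives $M\le C(T+1)+C\sqrt{TM}$. Since $M$ is finite, $M\le C(T+1)$. Inserting this into \eqref{eq:almost} proves \eqref{eq:three}.\qed

\subsection{The perturbed Hartree functional}
Let $D_N(u)=\norm u_6^6-W_N[u]$. H\"older's inequality gives $D_N(u)\ge0$ and $0\le U_N[u]\le\norm u_4^4$. We decompose
\begin{equation}\label{eq:decomp}
\EH(u)=\frac b\bb\,\cF(u)+\Big(1-\frac b\bb\Big)t(u)+\frac b6D_N(u)+\frac a2U_N[u]+V[u].
\end{equation}

\begin{lemma}\label{lem:gain}
Let $u\in\cP$ satisfy $\cF(u)\le t(u)/2$, and let $\lambda=t(u)^{1/2}$.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item There is an interval of length $c/\lambda$ on which $u^2\ge c\lambda$.
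\item There is $c_1>0$ such that $U_N[u]\ge c\lambda$ if $\lambda\le c_1/r$. If $U$ is positive at the origin, then $U_N[u]\ge c\min\{\lambda,1/r\}$ for all $\lambda$.
\item $D_N(u)\ge c\lambda^2\min\{1,R^2\lambda^2\}$.
\end{enumerate}
Moreover, if $\int|\xi|^qW<\infty$ for some $q\in(0,2]$, then for all $\lambda>0$,
\begin{equation}\label{eq:Dupper}
D_N(Q_\lambda)\le C\lambda^2(R\lambda)^q .
\end{equation}
\end{lemma}

\begin{proof}
We have $\norm u_\infty^4\ge\norm u_6^6\ge3\lambda^2/\bb$ and $|u(x)-u(y)|\le\lambda|x-y|^{1/2}$, which gives (i). Restricting both variables in $U_N[u]$ to the interval in (i) gives $U_N[u]\ge c\lambda\int_{|y|\le c/(r\lambda)}U$, and (ii) follows.

Let $\rho_1,\rho_2,\rho_3$ be the values of $u^2$ at $x,y,z$. Then $D_N(u)$ is the integral against $W_N(x-y,x-z)$ of
\begin{equation}\label{eq:amgm}
\frac13\sum_i\rho_i^3-\rho_1\rho_2\rho_3=\frac16(\rho_1+\rho_2+\rho_3)\sum_{i<j}(\rho_i-\rho_j)^2 .
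\end{equation}
This is at least $c(\rho_1^{3/2}-\rho_2^{3/2})^2$. By Plancherel's theorem,
\[
D_N(u)\ge c\int\big|\widehat{u^3}(p)\big|^2\,\vartheta(Rp)\di p,\qquad
\vartheta(p)=\int W(\xi)(1-\cos p\xi_1)\di\xi .
\]
The function $\vartheta$ is continuous and positive away from $0$. Fatou's lemma at $0$ and the Riemann--Lebesgue lemma at infinity give $\vartheta(p)\ge c\min\{1,p^2\}$. Now $|\widehat{u^3}|^2\le C\norm u_\infty^2\le C\lambda$, while $\int|\widehat{u^3}|^2\ge c\lambda^2$. So half of this integral comes from $|p|\ge c\lambda$, which proves (iii).

For $u=Q_\lambda$, the identity \eqref{eq:amgm} gives $D_N(u)\le C\lambda^2\int W(\xi)\min\{1,R^2\lambda^2|\xi|^2\}\di\xi$. This proves \eqref{eq:Dupper}.
\end{proof}

In either regime, we pair $u\in\cP$ with its rescaling $v=\ell^{1/2}u(\ell\,\cdot)$. Given nonnegative sequences $\theta_N\to0$ and $\delta_N=o(\ell^{s+2})$, define
\[
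\cJ_N(v)=\ell^{-s}\big[\EH(u)-\theta_N\cF(u)-\delta_Nt(u)\big].
\]
We call $\cJ_N$ \emph{coercive} if, along any subsequence, $t(v_N)\to\infty$ implies $\cJ_N(v_N)\to+\infty$.

\begin{lemma}\label{lem:coercive}
The functional $\cJ_N$ is coercive in each of the following cases.
\begin{enumerate}[label=(\alph*),leftmargin=2.3em]
\item The fixed regime with $b<\bb$, or the collapse regime with $\zeta>0$.
\item The situation of Theorem \ref{thm:critical}(i), with $\delta_N\le N^{-1+o(1)}$.
\item The fixed regime with $b=\bb$, with $U$ positive at the origin and $\delta_N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), \eqref{eq:decomp} and \eqref{eq:basic} give $\cJ_N(v)\ge c\,t(v)-C\,t(v)^{1/2}$ for large $N$.

In cases (b) and (c) we have $a\asymp\ell^{s+1}$ and $r\ll\ell$. Let $\lambda=t(u_N)^{1/2}\gg1/\ell$. If $\cF(u_N)>\lambda^2/2$, then $\ell^s\cJ_N(v_N)\ge\lambda^2/8\gg\ell^s$. Otherwise Lemma \ref{lem:gain} applies, and
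\[
\ell^s\cJ_N(v_N)\ge c\,\Xi-\delta_N\lambda^2,\qquad\Xi:=\lambda^2\min\{1,R^2\lambda^2\}+aU_N[u_N].
\]
It suffices to show that $\Xi\gg\ell^s$ and $\Xi\gg\delta_N\lambda^2$.

If $\lambda\le c_1/r$, or if $U$ is positive at the origin, then $\Xi\ge c\ell^{s+1}\min\{\lambda,1/r\}\gg\ell^s$. In the remaining case $\lambda>c_1/r$ and $\beta<\beta_0$, so $\Xi\ge c\min\{N^{2\alpha},N^{4\alpha-2\beta}\}\gg\ell^s$. This proves the first claim, and with it case (c).

For the second claim, fix a small $\kappa>0$. If $\lambda\ge N^{\beta-1/2+\kappa}$, then $\Xi\ge N^{-1+2\kappa}\lambda^2\gg\delta_N\lambda^2$. Now let $\lambda\le N^{\beta-1/2+\kappa}$. Since $\beta<\beta_{\rm c}$, for $\kappa$ small we have both $\delta_N\lambda\ll a$ and $\delta_N\lambda^2\ll a/r$. Moreover, either $U$ is positive at the origin, or $\beta<\alpha+1/2$ and hence $\lambda\ll1/r$. In both cases $\Xi\ge ca\min\{\lambda,1/r\}\gg\delta_N\lambda^2$.
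\end{proof}

Let $\cX$ be the Hilbert space with squared norm $\norm v_{H^1}^2+\int|x|^s|v|^2$.

\begin{lemma}\label{lem:compact}
Assume that $\cJ_N$ is coercive. In the collapse regime, assume also that $\eta<\alpha$ or $\zeta>6$. If $v_N\in\cP$ and $\cJ_N(v_N)\le e_*+o(1)$ along a subsequence, then along this subsequence
\[
v_N\to v_*\ \text{ in }\cX,\qquad\cJ_N(v_N)\to e_* .
\]
In the collapse regime, moreover, $D_N(u_N)$ and $a(\norm{u_N}_4^4-U_N[u_N])$ are both $o(\ell^s)$.
\end{lemma}

\begin{proof}
By coercivity $t(v_N)$ is bounded, and then so is $V[v_N]$, by \eqref{eq:decomp}. After a further extraction, $v_N\to v\in\cP$ weakly in $\cX$ and strongly in $L^2\cap L^6$. It is enough to prove the assertions along such a subsequence.

In the fixed regime, $U_N$ and $W_N$ are approximate identities, so $U_N[v_N]\to\norm v_4^4$ and $W_N[v_N]\to\norm v_6^6$. Hence $e_*\ge\liminf\cJ_N(v_N)\ge\ENLS(v)\ge e_*$. By Theorem \ref{thm:unique}, $v=v_*$. The $\cX$-norms converge as well, so the convergence is strong.

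In the collapse regime, \eqref{eq:decomp} becomes
\begin{align*}
\cJ_N(v_N)={}&\frac{1+o(1)}{\ell^{s+2}}\cF(v_N)+\frac{\zeta\mathcal Q_s}{\bb}\,t(v_N)+\frac\pi2\Big(1-\frac\zeta6\Big)\mathcal Q_s\norm{v_N}_4^4+V[v_N]\\
&+\frac{b}{6\ell^s}D_N(u_N)-\frac{a}{2\ell^s}\big(\norm{u_N}_4^4-U_N[u_N]\big)+o(1).
\end{align*}
The term involving $U_N$ tends to zero if $\eta<\alpha$, and is nonnegative if $\zeta>6$. It follows that $\cF(v_N)\to0$. Hence $v_N\to v$ in $H^1$, and $v=Q_\lambda(\cdot-y)$ for some $\lambda>0$ and $y\in\R$. By rearrangement $V[v]\ge V[Q_\lambda]$, with strict inequality if $y\ne0$. Therefore
\[
e_*\ge\liminf\cJ_N(v_N)\ge\mathcal Q_s\Big(\frac\zeta{12}\lambda^2+\Big(1-\frac\zeta6\Big)\lambda+\frac{\lambda^{-s}}s\Big).
\]
The right side is strictly convex in $\lambda$ and has minimum $e_*$ at $\lambda=1$. So $v=Q_0$, $V[v_N]\to V[Q_0]$, and the terms that we dropped tend to zero.
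\end{proof}

\section{The mean-field limit and collapse of the many-body ground states}\label{sec:many}

\subsection{Lower bound and condensation}
Assume that $\log(1/R)=o(N^2)$. We apply Theorem \ref{thm:compare} to $w=W_N$, with the range $R\norm W_\infty^{-1/2}$, and to $f=U_N$. Call the resulting small parameter $\eps_N$. Then $\eps_N\to0$, and $\eps_N\asymp1/N$ when $R=N^{-\beta}$.

Put $Y=\sqrt{\eps_N(T+1)G}$. The interaction terms produce an error of at most $CY+C|a|\sqrt Y$. For $0<\theta\le1$, this is at most $\theta a^2+CY/\theta$. One more use of Young's inequality gives, for every symmetric normalized $\Psi\ge0$ of finite energy,
\begin{equation}\label{eq:lower}
\EQ(\Psi)\ge T_{\rm c}+\E\,\EH(u)-\theta G-\theta a^2-C\theta^{-3}\eps_N(T+1).
\end{equation}
Choose
\[
\theta=\theta_N=\frac1{\log(1/\eps_N)},\qquad\delta_N=C\theta_N^{-3}\eps_N .
\]
Then $\delta_N=o(\ell^{s+2})$ in the fixed regime, and also in the collapse regime when $\eta<1/(s+2)$. In these cases \eqref{eq:G} and \eqref{eq:lower} give
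\begin{equation}\label{eq:main}
\ell^{-s}\EQ(\Psi)\ge\tfrac12\ell^{-s}T_{\rm c}+\E\,\cJ_N(v)-o(1),
\end{equation}
where $v$ is the rescaling of the random function $u$.

\begin{lemma}\label{lem:BEC}
Let $\cJ_N$ satisfy the hypotheses of Lemma \ref{lem:compact}. Suppose that a sequence of symmetric normalized states $\Psi\ge0$ satisfies \eqref{eq:main} and $\ell^{-s}\EQ(\Psi)\le e_*+o(1)$. Then $\ell^{-s}\EQ(\Psi)\to e_*$, and the density matrices of the rescaled states converge as in \eqref{eq:limit}.
\end{lemma}

\begin{proof}
Lemma \ref{lem:compact} shows that $\liminf_N\inf_\cP\cJ_N\ge e_*$. It also shows that this inequality is strict if the infimum is restricted to $\norm{v-v_*}_\cX\ge\kappa$, for any $\kappa>0$. So \eqref{eq:main} implies the convergence of the energy, that $T_{\rm c}=o(\ell^s)$, and that the event $\Omega_\kappa=\{\norm{v-v_*}_\cX\le\kappa\}$ has probability tending to one.

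The function $v_*$ is a positive eigenfunction of $-\partial_x^2+|x|^s+av_*^2-\frac b2v_*^4$ in the fixed regime, and of $-\partial_x^2-\frac\bb2Q_0^4$ in the collapse regime. Its eigenvalue is therefore the lowest one, and is simple and isolated. Let $h_*$ be the operator minus this eigenvalue. Then
\[
\langle\varphi,h_*\varphi\rangle\ge c\big(1-\langle\varphi,v_*\rangle^2\big)\qquad\text{for }\varphi\in\cP .
\]
Let $\tilde v$ be the rescaling of $\tilde u$. By Theorem \ref{thm:compare}(i),
\[
\E\big[\mathbf 1_{\Omega_\kappa}\langle\tilde v,h_*\tilde v\rangle\big]\le\E\big[\mathbf 1_{\Omega_\kappa}\langle v,h_*v\rangle\big]+\ell^2T_{\rm c}\le C\kappa^2+o(1).
\]
Since $\kappa$ is arbitrary, the rescaled density matrix satisfies $\langle v_*,\gamma^{(1)}v_*\rangle=\E\langle\tilde v,v_*\rangle^2\to1$. Finally,
\[
1-\langle v_*^{\otimes k},\gamma^{(k)}v_*^{\otimes k}\rangle\le k\big(1-\langle v_*,\gamma^{(1)}v_*\rangle\big),
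\]
which implies convergence in trace norm for every $k$.
\end{proof}

\subsection{Upper bounds}
In the fixed regime, and in the collapse regime under \eqref{eq:speed}, the product trial state gives
\begin{equation}\label{eq:upper}
\ell^{-s}E^{\mathrm Q,N}_{a,b}\le\ell^{-s}\EH\big(\ell^{-1/2}v_*(\cdot/\ell)\big)=e_*+o(1).
\end{equation}
In the collapse regime the equality follows from \eqref{eq:decomp} and \eqref{eq:Dupper}. It uses only that $r\ll\ell$ and $(R/\ell)^q\ll\ell^{s+2}$, and not the bound $\eta<1/(s+2)$.

\begin{lemma}\label{lem:com}
For large $N$ and all $\lambda>0$, with $o(1)$ independent of $\lambda$,
\[
E^{\mathrm Q,N}_{a,b}\le\EH(Q_\lambda)-\frac{\lambda^2}N+o(1)\lambda^{-s}.
\]
\end{lemma}

\begin{proof}
Use orthogonal coordinates $(y,x^\perp)$ on $\R^N$, with $y=N^{-1/2}\sum_ix_i$. Let $\psi(x^\perp)^2$ be the marginal of $(Q_\lambda^{\otimes N})^2$. Since $\norm{\partial_yQ_\lambda^{\otimes N}}_2^2=t(Q_\lambda)$, the Cauchy--Schwarz inequality gives $\norm{\nabla\psi}_2^2\le(N-1)\,t(Q_\lambda)$.

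Take the symmetric state $\psi(x^\perp)\varphi(y)$, where $\varphi$ is a normalized centered Gaussian of width $N^{1/4}/\lambda$. It has the same interaction energies as $Q_\lambda^{\otimes N}$. Its kinetic energy per particle is at most $t(Q_\lambda)-\pi^2\lambda^2/(8N)+C\lambda^2N^{-3/2}$, and $\pi^2/8>1$. For $\lambda=1$, the old and the new centers of mass both tend to zero in every moment, so the trapping energy changes by $o(1)$. By scaling, it changes by $o(1)\lambda^{-s}$ in general.
\end{proof}

We also record that
\begin{equation}\label{eq:Usol}
U_N[Q_\lambda]=\lambda\int U(y)\,q_0(r\lambda y)\di y,\qquad q_0=Q_0^2*Q_0^2 .
\end{equation}
The function $q_0$ is even, strictly decreasing on $\R_+$, and bounded by $Ce^{-|x|}$.

\subsection{Proof of Theorem \ref{thm:critical}}

\noindent\textbf{Part (i).} Combine \eqref{eq:upper} and \eqref{eq:main} with Lemmas \ref{lem:coercive}(b) and \ref{lem:BEC}.

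\medskip
\noindent\textbf{Part (ii).} By Lemma \ref{lem:com}, \eqref{eq:decomp} and \eqref{eq:Dupper},
\begin{equation}\label{eq:trial}
E^{\mathrm Q,N}_{a,\bb}\le CR^2\lambda^4-\frac{\lambda^2}N+\frac a2U_N[Q_\lambda]+C\lambda^{-s}.
\end{equation}
As $U$ is bounded near $0$, \eqref{eq:Usol} gives $U_N[Q_\lambda]\le C\min\{\lambda,N^\alpha\}$. Take $\lambda=c_0N^{\beta-1/2}$ with $c_0$ small. Note that $\beta_{\rm c}>1/2+\eta$, because $\eta<\min\{\alpha,1/(s+2)\}$. Thus, for $\beta\ge\beta_{\rm c}$, we have $\lambda\gg1/\ell$ and $N^{2\beta-2}\gg\ell^s$, and
\begin{equation}\label{eq:trial2}
E^{\mathrm Q,N}_{a,\bb}\le-cN^{2\beta-2}+Ca\min\{N^{\beta-1/2},N^\alpha\},
\end{equation}
with $c,C$ independent of $a$. If $\beta>\beta_{\rm c}$, the last term is $o(N^{2\beta-2})$. This gives the asserted divergence.

Suppose now that $U$ vanishes near $0$ and that $\beta>\beta_0$. The case $\beta>3/2-(s+1)\eta$ has just been treated. Otherwise take $\lambda=N^{\alpha+\kappa}$ in \eqref{eq:trial}, with $\kappa>0$ small. The last two terms are then $o(\ell^s)$, by \eqref{eq:Usol}. The first term is $o(\lambda^2/N)$ if $\beta>\alpha+1/2$, and is $o(\ell^s)$ if $\beta>2\alpha+s\eta/2$. Hence $\limsup\ell^{-s}E^{\mathrm Q,N}_{a,\bb}\le0$.

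It remains to prove the lower bound in the fixed regime. Take $\theta=1/4$ in \eqref{eq:lower} and use \eqref{eq:G}. For large $N$,
\begin{equation}\label{eq:lower2}
\EQ(\Psi)\ge\frac G4+\frac TN+\E\,\Gamma_a(u)-C(1+a^2),
\end{equation}
where
\[
\Gamma_a(u)=\frac12\cF(u)+\frac\bb6D_N(u)+\frac a2U_N[u]-\frac{C_0}N\,t(u)
\]
and $C_0$ is independent of $a$. Let $\lambda=t(u)^{1/2}$. If $\cF(u)>\lambda^2/2$, then $\Gamma_a(u)\ge\lambda^2/8$. Otherwise, by Lemma \ref{lem:gain}(iii), the $D_N$ term dominates the last term as soon as $\lambda\ge C_1N^{\beta-1/2}$. In all cases $\Gamma_a(u)\ge-CN^{2\beta-2}$. Since $\beta>1$, this completes the proof of (ii).

\medskip
\noindent\textbf{Part (iii).} Define
\[
a_{\rm c}=\inf\big\{a>0:\liminf_NE^{\mathrm Q,N}_{a,\bb}>-\infty\big\}.
\]
For $\beta=\beta_{\rm c}$, the minimum in \eqref{eq:trial2} equals $N^{2\beta-2}\to\infty$. Hence $a_{\rm c}>0$.

For $\lambda\le C_1N^{\beta_{\rm c}-1/2}$ we have $\lambda^2/N\le C\min\{\lambda,N^\alpha\}$. The preceding discussion and Lemma \ref{lem:gain}(ii) therefore give $\Gamma_{a_2}(u)\ge\min\{\lambda,N^\alpha\}-2$ for every sufficiently large $a_2$. By \eqref{eq:lower2}, $a_{\rm c}<\infty$.

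Now fix $a>a_{\rm c}$, and choose $a_{\rm c}<a_1<a<a_2$ with $a_2$ as above. The energy is nondecreasing in the two-body coupling, so $E^{\mathrm Q,N}_{a_1,\bb}$ is bounded below. Writing $H^N_{a,\bb}$ as a convex combination of $H^N_{a_1,\bb}$ and $H^N_{a_2,\bb}$, we obtain, for large $N$ and all symmetric normalized $\Psi\ge0$,
\begin{equation}\label{eq:apriori}
G+\frac TN+\E\min\{t(u)^{1/2},N^\alpha\}\le C\big(\EQ(\Psi)+C\big).
\end{equation}
This still allows $T\asymp N$. We exclude that possibility by localization.

Let $l=N^{-1/4}$. Choose a $1$-Lipschitz function $\varphi$ with $\mathbf 1_{[-1,1]}\le\varphi\le\mathbf 1_{[-2,2]}$, and put
\[
\mathcal N(x_1,\dots,x_N)=\sup_{y\in\R}\frac1N\sum_i\varphi\Big(\frac{x_i-y}l\Big).
\]
This function is symmetric and Lipschitz, with $|\nabla\mathcal N|^2\le1/(Nl^2)$. Fix a small $\kappa>0$. Choose Lipschitz functions $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=0$ on $[2\kappa,\infty)$ and $\chi_2=0$ on $(-\infty,\kappa]$. Write $\chi_i(\mathcal N)\Psi_N=\sqrt{p_i}\,\Psi_{N,i}$ with $\Psi_{N,i}$ normalized, omitting any term with $p_i=0$. The IMS formula and \eqref{eq:upper} give
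\begin{equation}\label{eq:IMS}
p_1\EQ(\Psi_{N,1})+p_2\EQ(\Psi_{N,2})\le E^{\mathrm Q,N}_{a,\bb}+CN^{-3/2}\le e_*+o(1).
\end{equation}

We claim that $\EQ(\Psi_{N,2})\to+\infty$. Otherwise, along a subsequence, the left side of \eqref{eq:apriori} is bounded for $\Psi_{N,2}$. In this state at least $\kappa N$ particles lie in some interval of length $4l$. So $f=\mathbf 1_{[-4l,4l]}$ satisfies $\langle f\rangle\ge\kappa^2/2$. On the other hand, \eqref{eq:two} and \eqref{eq:basic} give
\[
\langle f\rangle\le\E\min\{1,8l\,t(u)^{1/2}\}+Cl\le\max\{8l,N^{-\alpha}\}\,\E\min\{t(u)^{1/2},N^\alpha\}+Cl\to0 .
\]
This contradiction proves the claim. Since $\EQ$ is bounded below, \eqref{eq:IMS} now yields $p_2\to0$ and $\EQ(\Psi_{N,1})\le E^{\mathrm Q,N}_{a,\bb}+o(1)$.

For $\Psi_{N,1}$, Theorem \ref{thm:compare}(ii) shows that $u^2$ has mass at most $4\kappa$ in every interval of length $2l$. If $\kappa$ is small enough, Lemma \ref{lem:gain}(i) then implies $t(u)\le2\cF(u)+Cl^{-2}$. By \eqref{eq:G} and \eqref{eq:apriori},
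\[
T\le2G+CN^{1/2}\le CN^{1/2}.
\]
The last term in \eqref{eq:lower}, with $\theta=\theta_N$, therefore tends to zero. Thus $\Psi_{N,1}$ satisfies \eqref{eq:main} with $\delta_N=0$, and Lemmas \ref{lem:coercive}(c) and \ref{lem:BEC} apply to it. Since $\norm{\Psi_N-\Psi_{N,1}}_2\to0$ and $\EQ(\Psi_{N,1})=E^{\mathrm Q,N}_{a,\bb}+o(1)$, the NLS limit holds.\qed

\subsection{Proof of Theorem \ref{thm:noncritical}}
In both parts, the validity of the NLS limit follows from \eqref{eq:upper}, \eqref{eq:main} and Lemmas \ref{lem:coercive}(a) and \ref{lem:BEC}. It remains to prove that the conditions are necessary.

\medskip
\noindent\textbf{Part (i).} Suppose that $L=\log(1/R)\ge cN^2$ along a subsequence, to which we restrict. Let $u\in\cP$ be smooth and compactly supported. For a triple $I$ of indices, let $d_I^2=\sum_{i,j\in I}(x_i-x_j)^2$. Let $\omega_I$ equal $1$ for $d_I\le R^{1/2}$, equal $0$ for $d_I\ge R^{1/4}$, and be affine in $\log d_I$ in between. For $0<\kappa<1$ we use the trial state
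\[
\Psi=(1+\kappa\Omega)\,u^{\otimes N},\qquad\Omega=\sum_I\omega_I\le N^3 .
\]
Call a quantity negligible if it is $O(N^CR^{c})$ for some $c,C>0$. Such quantities tend to zero faster than any power of $N$.

Integrating one variable of $I$ over $\{d_I\le R^{1/4}\}$ produces a factor $CR^{1/4}$, and this variable can be chosen outside any given pair. Hence the norm, the trapping energy and the two-body energy of $\Psi$ differ from those of $u^{\otimes N}$ by negligible amounts. An integration by parts gives
\[
\norm{\nabla\Psi}_2^2=-\int(1+\kappa\Omega)^2u^{\otimes N}\Delta u^{\otimes N}+\kappa^2\int|\nabla\Omega|^2(u^{\otimes N})^2 .
\]
The first term is $Nt(u)$, up to a negligible error. In the second we use
\[
|\nabla\omega_I|\le\frac C{L\,d_I}\,\mathbf 1\{R^{1/2}\le d_I\le R^{1/4}\}.
\]
Each diagonal term $|\nabla\omega_I|^2$ contributes at most $C/L$. For $I\ne J$, integrating $|\nabla\omega_J|$ over a variable in $J\setminus I$ gives at most $C$, and the remaining integral of $|\nabla\omega_I|$ is at most $CR^{1/4}$. So the cross terms are negligible. Finally, $\Omega\ge\omega_{\{1,2,3\}}$ and $R\ll R^{1/2}$ imply $\langle W_N\rangle\ge(1+\kappa)^2\norm u_6^6-o(1)$. Altogether,
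\[
\limsup E^{\mathrm Q,N}_{a,b}\le\ENLS(u)+C\kappa^2-\frac b3\,\kappa\norm u_6^6 ,
\]
where $C$ depends on $u$ only through an upper bound on $\norm u_\infty$. Let $u\to u_{a,b}$ in $\cX$, and then take $\kappa$ small. We obtain $\limsup E^{\mathrm Q,N}_{a,b}<e_*$ along the subsequence.

\medskip
\noindent\textbf{Part (ii).} If $\eta\ge1/(s+2)$, then Lemma \ref{lem:com} with $\lambda=1/\ell$ and the equality in \eqref{eq:upper} give
\[
\ell^{-s}E^{\mathrm Q,N}_{a,b}\le e_*-\frac1{N\ell^{s+2}}+o(1)\le e_*-c .
\]

If $\eta\ge\alpha$, then $r/\ell\ge c$. By \eqref{eq:Usol} and continuity in $L^4$,
\begin{equation}\label{eq:defect}
\norm{u_N}_4^4-U_N[u_N]\ge\frac c\ell\qquad\text{for large $N$, whenever }v_N\to Q_0\text{ in }L^4 .
\end{equation}
For $\zeta<6$ we have $a\asymp\ell^{s+1}$. The product trial state in \eqref{eq:upper} then gives $\ell^{-s}E^{\mathrm Q,N}_{a,b}\le e_*-c$.

Two cases remain: $\eta\ge\alpha$ with $\zeta>6$, and $\eta\ge2\beta/(s+4)$. In both, \eqref{eq:main} holds and Lemma \ref{lem:compact} applies. If $\ell^{-s}E^{\mathrm Q,N}_{a,b}\to e_*$, then \eqref{eq:main} provides $v_N\in\cP$ with $\cJ_N(v_N)\le e_*+o(1)$. Hence $v_N\to Q_0$ in $\cX$, and both remainders in Lemma \ref{lem:compact} are $o(\ell^s)$. In the first case this contradicts \eqref{eq:defect}. In the second it contradicts Lemma \ref{lem:gain}(iii), which gives
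\[
D_N(u_N)\ge c\min\{\ell^{-2},R^2\ell^{-4}\}\ge c\,\ell^s .
\]
The proof is complete.\qed

\begin{thebibliography}{99}

\bibitem{BL} R.~D. Benguria and M.~Loss, \emph{Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane}, Contemp. Math. 362 (2004), 53--61.

\bibitem{BH} F.~G. S.~L. Brand\~ao and A.~W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Commun. Math. Phys. 353 (2017), 469--506.

\bibitem{FS} R.~L. Frank and R.~Seiringer, \emph{Large particle number asymptotics for point-interacting bosons in the plane}, arXiv:2611.06669.

\bibitem{He} I.~W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Commun. Math. Phys. 53 (1977), 285--294.

\bibitem{Ho} W.~Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. 19 (1948), 293--325.

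\bibitem{JV} L.~Junge and F.~L.~A. Visconti, \emph{Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross--Pitaevskii regime}, J. Math. Pures Appl. 205 (2026), 103800.

\bibitem{Ki} M.~K.-H. Kiessling, \emph{The Hartree limit of Born's ensemble for the ground state of a bosonic atom or ion}, J. Math. Phys. 53 (2012), 095223.

\bibitem{LNR17} M.~Lewin, P.~T. Nam and N.~Rougerie, \emph{A note on 2D focusing many-boson systems}, Proc. Amer. Math. Soc. 145 (2017), 2441--2454.

\bibitem{LNR18} M.~Lewin, P.~T. Nam and N.~Rougerie, \emph{Blow-up profile of rotating 2D focusing Bose gases}, arXiv:1802.01854.

\bibitem{LS} K.~Li and G.~Smith, \emph{Quantum de Finetti theorem under fully-one-way adaptive measurements}, Phys. Rev. Lett. 114 (2015), 160503.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{NamRou} P.~T. Nam and N.~Rougerie, \emph{Improved stability for 2D attractive Bose gases}, J. Math. Phys. 61 (2020), 021901.

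\bibitem{Ng} D.-T. Nguyen, \emph{Homogeneous attractive Bose--Einstein condensates with repulsive three-body interactions: the one-dimensional case}, arXiv:2608.29874.

\bibitem{NR} D.-T. Nguyen and J.~Ricaud, \emph{On one-dimensional Bose gases with two-body and (critical) attractive three-body interactions}, SIAM J. Math. Anal. 56 (2024). Theorem numbers refer to arXiv:2210.04515.

\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2012.

\bibitem{Ro} N.~Rougerie, \emph{On two properties of the Fisher information}, arXiv:1912.03150.

\bibitem{SN} Y.~Sekino and Y.~Nishida, \emph{Quantum droplet of one-dimensional bosons with a three-body attraction}, arXiv:1711.07276.

\end{thebibliography}

\end{document}
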